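\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Feige's Inequality for Weighted Log-Concave Sums and for General Independent Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alqasem, Aravinda, Marsiglietti and Melbourne proved that a discrete log-concave random variable satisfies $\P(X<\E[X]+1)\geq 1/e$. We prove the sharp inequality
$$ \P(X<\E[X]+\delta)\geq \min\left\{\frac{\delta}{1+\delta},\frac1e\right\}, \qquad \delta>0, $$
for every linear combination $X$ of independent discrete log-concave variables with real coefficients in $[-1,1]$. Continuous log-concave summands and non-negative summands of mean at most $1$ may be added, so the result also contains Gr\"unbaum's inequality and the recently proved conjecture of Feige. We then give a version for arbitrary independent summands, again sharp for every $\delta$, in which deviations are measured by an explicit parameter of the individual laws.
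\end{abstract}

\vskip5mm
\noindent
{\bf Keywords:} Feige's inequality, Gr\"unbaum's inequality, Weighted sums, Log-concave, Mean residual life.

\section{Introduction}

Let $X$ be a sum of independent non-negative random variables whose means are at most $1$. Feige \cite{FEI} conjectured that
\begin{equation}\label{feige}
\P(X<\E[X]+\delta)\geq \min\left\{\frac{\delta}{1+\delta},\frac1e\right\} \qquad \mbox{for all } \delta>0,
\end{equation}
and proved this with $1/13$ in place of $1/e$. The conjecture was settled in 2026. Building on work of Vlassis and Thomas, Nie and Wei \cite{NW} proved the case $\delta=1$, and Fu, Han, Wang, Yan, Zhang and Zhou \cite{FU} obtained the bound $1/e$ for $\delta\geq1$ and the bound $\delta e^{-\delta}$ for $\delta<1$. Ling \cite{L} then proved Samuels' conjecture, which gives \eqref{feige} in full, and Han and Nie \cite{HN} refined his theorem. In all of these results, the unit in which $\delta$ is measured is the largest distance from the mean of a summand to the bottom of its support.

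Under a shape constraint this distance may be irrelevant. An integer-valued random variable is called discrete log-concave if its support is an interval of integers and its mass function satisfies $p(k)^2\geq p(k-1)p(k+1)$ for all $k$. Alqasem, Aravinda, Marsiglietti and Melbourne \cite{AAMM} showed that every such variable, whatever its mean, satisfies
\begin{equation}\label{aamm}
\P(X<\E[X]+1)\geq \frac1e .
\end{equation}
This passes to unweighted independent sums, because they are again log-concave. A weighted sum, on the other hand, is usually not log-concave and need not live on a lattice.

We show that the sharp bound \eqref{feige} holds for weighted sums, and that log-concave summands can be mixed freely with those of Feige. Here is our main result.

\begin{theorem}\label{main}
Let $X=\sum_{i=1}^n X_i$, where the $X_i$ are independent and each is of one of the following types:
\begin{itemize}
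\item[{\rm (A)}] $X_i=a_iW_i$, with $W_i$ discrete log-concave and $a_i\in[-1,1]$;
\item[{\rm (B)}] $X_i$ has a log-concave density;
\item[{\rm (C)}] $X_i\geq0$ and $\E[X_i]\leq1$.
\end{itemize}
Then, for every $\delta>0$,
$$ \P(X<\E[X]+\delta)\geq \min\left\{\frac{\delta}{1+\delta},\frac1e\right\}. $$
\end{theorem}

The bound is optimal for every $\delta$, already for one discrete log-concave variable (see Section \ref{sharpness}). In particular, the shift $1$ in \eqref{aamm} can be lowered to $1/(e-1)=0.581\dots$ and no further. By scaling, we obtain the exact answer for each vector of weights.

\begin{corollary}\label{weights}
Let $W=(W_1,\dots,W_n)$ have independent discrete log-concave coordinates. For all $a\in\R^n\setminus\{0\}$ and $\delta>0$,
$$ \P\big(\langle a,W\rangle<\E[\langle a,W\rangle]+\delta\big)\geq \min\left\{\frac{\delta}{\|a\|_\infty+\delta},\frac1e\right\}, $$
and the right-hand side is the infimum over all such $W$.
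\end{corollary}

Geometrically, a closed half-space that contains the $\ell_1$-ball of radius $1/(e-1)$ around $\E[W]$ has probability at least $1/e$. This is a dimension-free lattice analogue, for product measures, of Gr\"unbaum's inequality \cite{Gr}, according to which $\P(X\leq\E[X])\geq1/e$ whenever $X$ has a log-concave density.

Our second result identifies a feature common to the three types, and dispenses with any assumption on shape or sign. For an integrable random variable $X$, put
$$ R_X(t)=\E[\,t-X \mid X<t\,], $$
with $R_X(t)=0$ if $\P(X<t)=0$. The largest drop of this function is
$$ \kappa(X)=\sup_{s\leq t}\,\big(R_X(s)-R_X(t)\big)\in[0,\infty]. $$
Note that $\kappa(aX+b)=a\,\kappa(X)$ for $a\geq0$ and $b\in\R$.

\begin{theorem}\label{general}
Let $X=\sum_{i=1}^nX_i$, where the $X_i$ are independent and integrable, and let $c\in(0,\infty)$ satisfy $c\geq\max_i\kappa(X_i)$. Then
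$$ \P(X<\E[X]+\delta c)\geq \begin{cases} \delta e^{-\delta}, & 0<\delta\leq1,\\ e^{-1}, & \delta\geq1.\end{cases} $$
\end{theorem}

This bound is also optimal for every $\delta$. It applies to a large class of laws, as the following estimates show.

\begin{proposition}\label{kappa}
We have $\kappa\leq1$ for variables of types {\rm (A)} and {\rm (C)}, and $\kappa=0$ for type {\rm (B)}. Moreover, if $X$ is integrable and $X'-X$ takes values in an interval of length $\ell$, then $\kappa(X')\leq\kappa(X)+2\ell$.
\end{proposition}

Thus Theorem \ref{general} contains both \eqref{aamm} and the dimension-free bounds of \cite{FU}. The constant $\delta e^{-\delta}$ of \cite{FU}, which is not optimal for non-negative summands, turns out to be exact in this generality. No independence is assumed in Proposition \ref{kappa}, so each summand may, for instance, be rounded by an arbitrary rule. The errors do not accumulate.

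\begin{corollary}
Let $\varepsilon>0$ and $X=\sum_{i=1}^nX_i$, where the $X_i$ are independent and each lies almost surely within $\varepsilon$ of a random variable with a log-concave density. Then $\P(X<\E[X]+4\varepsilon)\geq1/e$.
\end{corollary}

For a single variable, comparison with exponential and geometric laws is classical in reliability theory. See Barlow and Marshall \cite{BM}, Shah \cite{Sh}, and Sengupta and Das \cite{SD}, as well as the recent discrete bounds of Ai, Karagiannis, Ku\v{z}elka and Pelekis \cite{AKKP}. In that language, $\kappa(X)=0$ says that $-X$ has decreasing mean residual life. This property is not preserved by convolution \cite{Bo}. Nevertheless, letting $c\to0$ in Theorem \ref{general} shows that Gr\"unbaum's inequality holds for all independent sums of such variables.

Theorem \ref{main} is proved in Section \ref{proof1}, and Theorem \ref{general} and Proposition \ref{kappa} in Section \ref{proof2}. Section \ref{sharpness} contains the extremal examples.

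\section{Proof of Theorem \ref{main}}\label{proof1}

We isolate a property which implies \eqref{feige} and which survives the addition of each summand. From Ling \cite{L} and Han and Nie \cite{HN} we borrow the idea of keeping track of $R_X$ at the threshold, and of cutting down a summand only when this does not decrease $R_X$. They choose the summand by a covariance identity. We instead treat the summands one at a time, which requires an induction hypothesis involving all larger thresholds. Their theorems are not used.

All random variables below are integrable. Write
$$ F_X(t)=\P(X<t), \qquad G_X(t)=\E[(t-X)_+]=\int_{-\infty}^tF_X(y)\,dy, $$
so that $G_X=R_XF_X$. The function $G_X$ is convex with left derivative $F_X$, and
\begin{equation}\label{basic}
R_X(t)\geq G_X(t)\geq (t-\E[X])_+ .
\end{equation}
If $X$ and $Z$ are independent, then
\begin{equation}\label{conv}
F_{X+Z}(t)=\E[F_Z(t-X)], \qquad G_{X+Z}(t)=\E[G_Z(t-X)]\geq G_Z(t-\E[X]).
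\end{equation}
In particular, if $F_{X+Z}(t)>0$, then $R_{X+Z}(t)$ is a weighted average of the numbers $R_Z(t-x)$ over the values $x$ of $X$.

Fix $r>1$ and consider the convex function
$$ \Phi_r(t)=\sup_{j\in\{0,1,2,\dots\}}\left(1-\frac1r\right)^j(t+j). $$
We say that $X$ is \emph{$\Phi_r$-regular} if, for every $s\in\R$,
\begin{equation}\label{regular}
R_X(s)\geq r \quad\Longrightarrow\quad G_X(t)\geq\Phi_r(t-\E[X]) \ \mbox{ for all } t\geq s.
\end{equation}
This property is invariant under translation. Constants have it, because $R_0(s)=s_+$ and $\Phi_r(t)=t$ for $t\geq r-1$. The first lemma shows that the conclusion of \eqref{regular} always extends one unit to the left.

\begin{lemma}\label{extend}
If $R_X(s)\geq r$ and $G_X(s)\geq\Phi_r(s-\E[X])$, then $G_X(t)\geq\Phi_r(t-\E[X])$ for all $t\in[s-1,s]$.
\end{lemma}

\begin{proof}
Assume $\E[X]=0$ and let $\ell_j(t)=(1-1/r)^j(t+j)$. We have $G_X\geq\ell_0$ by \eqref{basic}. For $j\geq1$,
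$$ \ell_j(s)\leq G_X(s), \qquad \ell_j(s-1)=\left(1-\frac1r\right)\ell_{j-1}(s)\leq\left(1-\frac1r\right)G_X(s). $$
Since $\ell_j$ is affine and $G_X$ is convex, it follows that for $u\in[0,1]$,
$$ \ell_j(s-u)\leq\left(1-\frac ur\right)G_X(s)\leq G_X(s)-uF_X(s)\leq G_X(s-u). $$
Take the supremum over $j$.
\end{proof}

Call an integer-valued variable $W$ \emph{admissible} if $R_W(k)\leq R_W(k+1)$ for all $k\in\Z$. Since $G_W(k)-G_W(k-1)=F_W(k)$, we have $G_W(k-1)/G_W(k)=1-1/R_W(k)$ whenever $G_W(k)>0$. So $W$ is admissible exactly when the sequence $(G_W(k))_{k\in\Z}$ is log-concave.

Discrete log-concave variables are admissible, and this is all that we use about them. Indeed, if $p$ is a log-concave sequence with finite partial sums $P(k)=\sum_{j\geq0}p(k-j)$, then $P(k)/p(k)$ is non-decreasing on the support of $p$. Hence $P(k-1)/P(k)=1-p(k)/P(k)$ is non-decreasing, and $P$ is log-concave. The sequence $G_W$ is obtained from the mass function by two such summations and a shift.

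When $\P(W\leq k)>0$, let $W^{(k)}$ have the law of $W$ conditioned on $\{W\leq k\}$.

\begin{lemma}\label{trunc}
Let $W$ be admissible, let $k\in\Z$ satisfy $\P(W\leq k-1)>0$, and put $d=\E[W^{(k)}]-\E[W^{(k-1)}]$. Then $0\leq d\leq1$, and
$$ G_{W^{(k)}}(t)\geq G_{W^{(k-1)}}(t-d) \qquad \mbox{for all } t\in\R. $$
\end{lemma}

\begin{proof}
Let $\pi=\P(W^{(k)}=k)$ and $V=W^{(k-1)}$. We have $\E[V]=k-R_W(k)$, and $\E[W^{(k)}]$ equals both $\pi k+(1-\pi)\E[V]$ and $k+1-R_W(k+1)$. Therefore
$$ d=\pi R_W(k)=1-\big(R_W(k+1)-R_W(k)\big)\in[0,1]. $$
In the claimed inequality, the left side is affine between consecutive integers and the right side is convex, so we may assume $t\in\Z$. If $t\geq k+1$, both sides equal $t-\E[W^{(k)}]$. If $t\leq k$, then $R_V(t)=R_W(t)\leq R_W(k)$, so $\pi G_V(t)\leq dF_V(t)$. Thus
$$ G_{W^{(k)}}(t)=(1-\pi)G_V(t)\geq G_V(t)-dF_V(t)=G_V(t-d), $$
where the last equality holds because $G_V$ is affine on $[t-1,t]$.
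\end{proof}

\begin{lemma}\label{step}
Let $Z$ be $\Phi_r$-regular and let $X$ be independent of $Z$. Then $X+Z$ is $\Phi_r$-regular in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $X\geq\E[X]-1$;
\item[{\rm (ii)}] $X=aW^{(k)}$, where $W$ is admissible and $0<a\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $\E[X]=\E[Z]=0$. If $R_{X+Z}(s)\geq r$, then $R_Z(s-x)\geq r$ for some $x\geq-1$. By regularity and Lemma \ref{extend}, $G_Z\geq\Phi_r$ on $[s-x-1,\infty)$, which contains $[s,\infty)$. Finally, $G_{X+Z}\geq G_Z$ by \eqref{conv}.

(ii) Fix $s$. For each integer $k$ with $\P(W\leq k)>0$, let $T_k=aW^{(k)}+Z$, with independent terms. We prove \eqref{regular} for $T_k$, at this $s$, by induction on $k$.

Suppose first that $R_Z(s-ak)\geq r$. For $t\geq s$ we have $t-aW^{(k)}\geq s-ak$, so the regularity of $Z$ and Jensen's inequality give
$$ G_{T_k}(t)\geq\E\big[\Phi_r(t-aW^{(k)}-\E[Z])\big]\geq\Phi_r(t-\E[T_k]). $$
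By \eqref{basic}, this case covers all sufficiently negative $k$. If $k$ is the least value of $W$, then $T_k$ is a translate of $Z$ and there is nothing to prove. So the induction has a starting point, whether or not $W$ is bounded below.

Suppose now that $R_Z(s-ak)<r$, that $\P(W\leq k-1)>0$, and that $R_{T_k}(s)\geq r$. The law of $T_k$ is a mixture of those of $ak+Z$ and $T_{k-1}$. Hence $R_{T_k}(s)$ is a weighted average of $R_Z(s-ak)$ and $R_{T_{k-1}}(s)$, which forces $R_{T_{k-1}}(s)\geq r$. By the induction hypothesis and Lemma \ref{extend},
$$ G_{T_{k-1}}(y)\geq\Phi_r(y-\E[T_{k-1}]) \qquad \mbox{for all } y\geq s-1. $$
Apply Lemma \ref{trunc} conditionally on $Z$. Since $ad\leq1$, we get for $t\geq s$,
$$ G_{T_k}(t)\geq G_{T_{k-1}}(t-ad)\geq\Phi_r(t-ad-\E[T_{k-1}])=\Phi_r(t-\E[T_k]), $$
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that each summand is as in (i) or (ii) of Lemma \ref{step}. Then $X$ is $\Phi_r$-regular for every $r>1$. Put $p=F_X(\E[X]+\delta)>0$ and $r=R_X(\E[X]+\delta)$, so that $pr=G_X(\E[X]+\delta)\geq\delta$. If $r\leq1+\delta$, then $p\geq\delta/(1+\delta)$. Otherwise, choose the integer $j\geq1$ with $j+\delta<r\leq j+1+\delta$. Regularity gives
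\begin{equation}\label{refined}
p\geq\frac{j+\delta}{r}\left(1-\frac1r\right)^j.
\end{equation}
For non-negative summands of mean $1$, this is the refined Feige inequality of \cite{HN}, and we minimize over $r$ as is done there. The right side of \eqref{refined} is log-concave in $1/r$, so its minimum on $[j+\delta,j+1+\delta]$ is at an endpoint. That is,
$$ p\geq\min\{b_j,b_{j+1}\}, \qquad \mbox{where } b_j=\left(1-\frac1{j+\delta}\right)^j. $$

Let $\lambda=\max\{1,\log(1+1/\delta)\}$. It remains to check the known inequality $b_j\geq e^{-\lambda}$ for $j\geq1$ (see \cite{Pa}, \cite{L}). The function $x\mapsto(1-e^{-x})^{-1}-x^{-1}$ is increasing on $(0,\infty)$, since its derivative is $x^{-2}-(2\sinh(x/2))^{-2}$. Comparing its values at $\lambda/j$ and $\lambda$,
$$ \frac1{1-e^{-\lambda/j}}\leq\frac{j-1}{\lambda}+\frac1{1-e^{-\lambda}}\leq(j-1)+(1+\delta), $$
which rearranges to $b_j\geq e^{-\lambda}$.

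We now pass to the types in the statement. Type (C) falls under (i). For type (A) we may assume $a_i>0$, since $-W_i$ is also log-concave and zero terms can be dropped. Then $a_iW_i^{(k)}\to X_i$ in distribution as $k\to\infty$, and the means converge.

For type (B), let $W=\lfloor X_i/\varepsilon+U\rfloor$, where $0<\varepsilon\leq1$ and $U$ is uniform on $[0,1)$ and independent of $X_i$. Given $X_i$, the variable $W$ is supported on two consecutive integers and has mean $X_i/\varepsilon$. Hence $G_W(k)=G_{X_i}(\varepsilon k)/\varepsilon$ for $k\in\Z$. The function $G_{X_i}$ is log-concave, being the convolution of the log-concave function $t_+$ with a log-concave density \cite{Pr}. So $W$ is admissible, and $|\varepsilon W-X_i|\leq\varepsilon$. We then truncate $W$ as before.

Thus there are sums $S_N$, covered by the first part of the proof, such that $S_N-\E[S_N]\to X-\E[X]$ in distribution. For $0<\delta'<\delta$,
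$$ \P(X<\E[X]+\delta)\geq\limsup_{N\to\infty}\P(S_N\leq\E[S_N]+\delta')\geq\min\left\{\frac{\delta'}{1+\delta'},\frac1e\right\}. $$
Letting $\delta'\to\delta$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{proof2}

We follow the same plan with an exponential comparison function. Fix $r>1$, put $\rho=r-1$, and let
$$ \Psi_r(t)=\sup_{v\geq0}e^{-v/\rho}(t+v). $$
Define \emph{$\Psi_r$-regularity} by \eqref{regular}, with $\Psi_r$ in place of $\Phi_r$. Constants are $\Psi_r$-regular, since $\Psi_r(t)=t$ for $t\geq\rho$. Splitting the supremum at a point $v_0\geq0$ and using \eqref{basic}, we see that for every $Z$ with mean zero,
\begin{equation}\label{split}
G_Z(t+v_0)\geq\Psi_r(t+v_0)\quad\Longrightarrow\quad \Psi_r(t)\leq\sup_{0\leq v\leq v_0}e^{-v/\rho}G_Z(t+v).
\end{equation}

\begin{lemma}\label{extend2}
Lemma \ref{extend} remains true with $\Psi_r$ in place of $\Phi_r$.
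\end{lemma}

\begin{proof}
Assume $\E[X]=0$. For $y\in[s-1,s]$ we have
$$ G_X(y)\geq G_X(s)-F_X(s)\geq\rho F_X(s)\geq\rho F_X(y). $$
So $e^{-y/\rho}G_X(y)$ is non-increasing on $[s-1,s]$. Now apply \eqref{split} with $v_0=s-t$.
\end{proof}

Lemma \ref{trunc} relied on the monotonicity of $R_W$ along the integers. To find a substitute, we pass to the largest non-decreasing minorant of $R_X$. Let $\E[X]=0$ and $\kappa(X)\leq1$, and define
$$ m(q)=\inf_{y\geq q}R_X(y), \qquad \mu(q)=q-m(q). $$
The assumption on $\kappa$ says that
\begin{equation}\label{drop}
R_X(y)\leq m(q)+1 \qquad \mbox{for } y\leq q.
\end{equation}
The function $y-R_X(y)$ is non-decreasing, as it equals $y$ when $F_X(y)=0$ and $\E[X\mid X<y]$ otherwise. Hence $0\leq m(q+h)-m(q)\leq h$ for $h\geq0$, and both $m$ and $\mu$ are non-decreasing and $1$-Lipschitz. By \eqref{basic}, $m(q)\geq G_X(q)\geq q_+$. In particular $m(q)>0$ when $F_X(q)>0$, and
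$$ q-R_X(q)\leq\mu(q)\leq\min\{q,0\}. $$
Since $q-R_X(q)\to0$ as $q\to\infty$, the function $\mu$ takes every negative value.

For $q$ with $F_X(q)>0$ and $y\in\R$, set
$$ K(y,q)=\exp\left(-\int_{\min\{y,q\}}^q\frac{du}{m(u)}\right), \qquad H(y,q)=(y-q)_++m(q)K(y,q), $$
with the conventions $1/0=\infty$ and $e^{-\infty}=0$. One may think of $H(\cdot,q)$ as the function $G$ of a regularized version of $X$ truncated at $q$, and of $\mu(q)$ as the mean of that version.

\begin{lemma}\label{kernel}
If $F_X(q)>0$, then:
\begin{itemize}
\item[{\rm (a)}] $K(y,q)\leq G_X(y)/G_X(q)$ for $y\leq q$;
\item[{\rm (b)}] $(y-\mu(q))_+\leq H(y,q)\leq G_X(y-\mu(q))$ for all $y$;
\item[{\rm (c)}] $H(y,q)-H(y,q')=\int_q^{q'}K(y,u)\mu'(u)\,du$ for all $y$ and all $q'>q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Where $G_X>0$, we have $(\log G_X)'=1/R_X\leq1/m$ almost everywhere. Integrating gives the claim when $G_X(y)>0$. If $G_X(y)=0$, use $K(y,q)\leq K(y',q)$ and let $y'$ decrease to the essential infimum of $X$.

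(b) For $y\geq q$ we have $H(y,q)=y-\mu(q)\geq0$, and the claim follows from \eqref{basic}. Let $y<q$ and $\tau=-\mu(q)\geq0$. By (a), the monotonicity of $m$, and $G_X(q+\tau)\geq q+\tau=m(q)$,
$$ G_X(y+\tau)\geq G_X(q+\tau)K(y+\tau,q+\tau)\geq m(q)K(y,q)=H(y,q). $$
For the lower bound we may assume $y>\mu(q)$. Since $m(u)\geq u-\mu(q)$ for $u\leq q$, we obtain $K(y,q)\geq(y-\mu(q))/m(q)$.

(c) On $[q,q']$ we have $m\geq m(q)>0$, so $u\mapsto H(y,u)$ is Lipschitz there. Almost everywhere, its derivative is $-1+m'(u)$ if $u<y$, and $(m'(u)-1)K(y,u)$ if $u>y$. Both expressions equal $-\mu'(u)K(y,u)$.
\end{proof}

\begin{lemma}\label{step2}
Let $Z$ be $\Psi_r$-regular, and let $X$ be independent of $Z$ with $\kappa(X)\leq1$. Then $X+Z$ is $\Psi_r$-regular.
\end{lemma}

\begin{proof}
Assume $\E[X]=\E[Z]=0$ and $R_{X+Z}(s)\geq r$. By continuity, it suffices to prove $G_{X+Z}(s+\tau)\geq\Psi_r(s+\tau)$ for a fixed $\tau>0$. Let
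$$ x_*=\sup\{x: R_Z(s-x)\geq r\}\in(-\infty,\infty], $$
the set being non-empty by \eqref{basic}. Regularity, Lemma \ref{extend2} and continuity give
\begin{equation}\label{good}
G_Z(y)\geq\Psi_r(y) \qquad \mbox{for all } y\geq s-x_*-1.
\end{equation}
If $x_*+1\geq-\tau$ we are done, because $G_{X+Z}\geq G_Z$. So assume $v_0:=-\tau-x_*-1>0$.

Let $\varphi(x)=G_Z(s-x)-rF_Z(s-x)$. The assumption $R_{X+Z}(s)\geq r$ means that $\E[\varphi(X)]\geq0$ and $\E[F_Z(s-X)]>0$. For $x>x_*$ we have $\varphi(x)\leq0$, with strict inequality unless $F_Z(s-x)=0$. It follows that $\P(X\leq x_*)>0$.

Put $Y=s-Z$. If $\mu(q)\geq x_*+1$, then $q>x_*$, so $F_X(q)>0$ and we may define
$$ N(q)=\E[K(Y,q)], \qquad A(q)=\E[H(Y,q)]=\E[(Y-q)_+]+m(q)N(q). $$
The main point is that
\begin{equation}\label{key}
A(q)\geq\rho N(q) \qquad \mbox{whenever } \mu(q)\geq x_*+1.
\end{equation}

To prove this, let $M=m(q)+1$ and $\beta=G_X(q)/M$. By \eqref{drop}, $\beta\leq F_X(q)$. Since $q-x_*\geq M$, we also have $\beta\geq\P(X\leq x_*)$. Let $\widetilde X$ be independent of $Z$ and distributed as the lowest $\beta$-fraction of $X$, that is, $F_{\widetilde X}=\min\{F_X/\beta,1\}$. The law of $X$ minus $\beta$ times the law of $\widetilde X$ is a non-negative measure carried by $(x_*,\infty)$, where $\varphi\leq0$. Hence $\beta\,\E[\varphi(\widetilde X)]\geq\E[\varphi(X)]\geq0$. Conditioning on $Z$ instead of $\widetilde X$, this reads
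\begin{equation}\label{tilde}
\E[G_{\widetilde X}(Y)]\geq r\,\E[F_{\widetilde X}(Y)].
\end{equation}
Let $L(y)=G_X(\min\{y,q\})/G_X(q)\leq1$. For $y\leq q$, \eqref{drop} gives $F_X(y)\geq G_X(y)/M=\beta L(y)$, while $F_{\widetilde X}(y)=1$ for $y\geq q$. Thus $F_{\widetilde X}\geq L$. In the other direction, integrating $F_{\widetilde X}\leq F_X/\beta$ below $q$ and $F_{\widetilde X}\leq1$ above $q$ gives
$$ G_{\widetilde X}(y)\leq ML(y)+(y-q)_+ . $$
Inserting these two bounds in \eqref{tilde}, we find $\E[(Y-q)_+]\geq(r-M)\E[L(Y)]$. Consequently
$$ \E[(Y-q)_+]\geq(r-M)N(q), $$
by Lemma \ref{kernel}(a) if $r\geq M$, and trivially otherwise. Adding $m(q)N(q)$ to both sides proves \eqref{key}.

Now let $0<v\leq v_0$, and choose $q<q'$ with $\mu(q)=-\tau-v$ and $\mu(q')=-\tau$. Then \eqref{key} holds throughout $[q,q']$. By Lemma \ref{kernel}(c) and Fubini's theorem, $A$ is absolutely continuous on this interval, with $A'=-\mu'N\geq-\mu'A/\rho$ almost everywhere. So $Ae^{\mu/\rho}$ is non-decreasing there. Together with Lemma \ref{kernel}(b), this yields
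\begin{align*}
G_{X+Z}(s+\tau)=\E[G_X(Y+\tau)]&\geq A(q')\geq e^{-v/\rho}A(q)\\
&\geq e^{-v/\rho}\,\E[(Y+\tau+v)_+]=e^{-v/\rho}G_Z(s+\tau+v).
\end{align*}
The resulting inequality also holds for $v=0$, by \eqref{conv}. Since $s+\tau+v_0=s-x_*-1$, we conclude from \eqref{good} and \eqref{split} that $G_{X+Z}(s+\tau)\geq\Psi_r(s+\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume $c=1$, $\E[X]=0$ and, by monotonicity, $\delta\leq1$. By Lemma \ref{step2}, $X$ is $\Psi_r$-regular for every $r>1$. Let $p=F_X(\delta)$ and $r=R_X(\delta)$, so that $pr=G_X(\delta)\geq\delta$. If $r\leq1+\delta$, then $p\geq\delta/(1+\delta)\geq\delta e^{-\delta}$. Otherwise $\rho=r-1>\delta$, and the choice $v=\rho-\delta$ in the definition of $\Psi_r(\delta)$ gives
$$ p\geq\frac{\rho}{r}\,e^{\delta/\rho-1}=e^{-\delta}\,\frac\rho r\,e^{\delta r/\rho-1}\geq\delta e^{-\delta}, $$
because $e^{x-1}\geq x$.
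\end{proof}

\begin{proof}[Proof of Proposition \ref{kappa}]
Let $s\leq t$. If $W$ is admissible, then
$$ R_W(s)\leq R_W(\lceil s\rceil)\leq R_W(\lceil t\rceil)\leq R_W(t)+1, $$
which settles type (A) after reflection and scaling. For type (B), $G_X$ is log-concave, so $R_X$ is non-decreasing. For type (C), $R_X(s)\leq s_+\leq(t-\E[X])_++1\leq R_X(t)+1$.

For the last assertion, translate so that $0\leq X'-X\leq\ell$. The quantile functions $Q$ of $X$ and $\widehat Q$ of $X'$ then satisfy $Q\leq\widehat Q\leq Q+\ell$. Let $u=F_{X'}(s)$ and $v=F_{X'}(t)$. If $u=0$ or $u=v$, then $R_{X'}(s)\leq R_{X'}(t)$, so assume $0<u<v$. Since $F_X(s-\ell)\leq u\leq F_X(s)$, there is $s_0\in[s-\ell,s]$ with $\P(X<s_0)\leq u\leq\P(X\leq s_0)$. Choose $t_0\in[t-\ell,t]$ in the same way for $v$. As $u<v$, we have $s_0\leq t_0$. Now
\begin{align*}
R_{X'}(s)&=s-\frac1u\int_0^u\widehat Q\ \leq\ \frac{G_X(s_0)}{u}+\ell\ \leq\ R_X(s_0)+\ell,\\
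R_{X'}(t)&=t-\frac1v\int_0^v\widehat Q\ \geq\ \frac{G_X(t_0)}{v}-\ell\ \geq\ \lim_{y\downarrow t_0}R_X(y)-\ell.
\end{align*}
Subtracting gives $R_{X'}(s)-R_{X'}(t)\leq\kappa(X)+2\ell$.
\end{proof}

\section{Sharpness of Theorems \ref{main} and \ref{general}}\label{sharpness}

In both theorems, a single summand is enough to show that the bound cannot be raised.

\begin{enumerate}
\item Fix $\delta>0$ and an integer $j\geq1$. Let $\Gamma$ be geometric on $\{0,1,\dots\}$ with mean $j-1+\delta$. Then $X=-\Gamma$ is discrete log-concave, and
$$ \P(X<\E[X]+\delta)=\P(\Gamma\geq j)=\left(1-\frac1{j+\delta}\right)^j. $$
This equals $\delta/(1+\delta)$ for $j=1$ and tends to $1/e$ as $j\to\infty$. So Theorem \ref{main} is sharp for every $\delta$, and Theorem \ref{general} is sharp for $\delta\geq1$. For Corollary \ref{weights}, replace $\delta$ by $\delta/\|a\|_\infty$, take $W_i=-\mathrm{sign}(a_i)\Gamma$ at one index where $|a_i|=\|a\|_\infty$, and let the other coordinates vanish.

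\item Let $0<\delta<1$, $r=1/(1-\delta)$ and $\rho=r-1$. Let $X$ have an atom of mass $\delta e^{-\delta}$ at $\delta-r$, an atom of mass $(1-\delta)e^{-\delta}$ at $\delta$, and density $\rho^{-1}e^{x/\rho-1}$ on $(\delta,\rho)$. The total mass is $1$, because $\delta/\rho=1-\delta$. For $\delta<t\leq\rho$ one finds $F_X(t)=e^{t/\rho-1}$ and $G_X(t)=\rho e^{t/\rho-1}$. In particular $G_X(\rho)=\rho$, so $\E[X]=0$. Moreover,
$$ R_X(t)=\begin{cases}(t-\delta+r)_+, & t\leq\delta,\\ \max\{\rho,t\}, & t>\delta.\end{cases} $$
Hence $\kappa(X)=r-\rho=1$, while $\P(X<\E[X]+\delta)=\delta e^{-\delta}$. So equality is attained in Theorem \ref{general} for every $\delta<1$, and $c$ is the smallest shift for which that theorem can give $1/e$.
\end{enumerate}

\end{document}
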